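# Decoupling for surfaces in $\mathbb R^4$ without the $\varepsilon$-loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Demeter proved an $\ell^p(L^p)$ decoupling inequality for nondegenerate $C^3$ surfaces in $\mathbb R^4$ that is sharp up to a factor $N^\varepsilon$. For every such surface we remove this factor for all $p\neq6$, which determines the order of magnitude of the decoupling constant. At $p=6$, where a logarithmic loss is in general unavoidable, we replace it by a power of $\log N$.

## 1. Introduction

Let $\Psi:[0,1]^2\to\mathbb R^4$ be a $C^3$ surface (an immersion) satisfying
$$\operatorname{rank}[\Psi_t,\Psi_s,\Psi_{tt},\Psi_{ss},\Psi_{ts}]=4\tag{1.1}$$
everywhere. Put $E_Sg(x)=\int_S g\,e^{2\pi i x\cdot\Psi}\,dt\,ds$. For a ball $B$ with centre $x_B$ and radius $N$, let $w_B=(1+|x-x_B|/N)^{-100}$. Let $D(N,p)$ be the best constant in
$$\|E_{[0,1]^2}g\|_{L^p(w_B)}\le D(N,p)\Big(\sum_\Delta\|E_\Delta g\|_{L^p(w_B)}^p\Big)^{1/p},$$
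where $\Delta$ runs over a partition of $[0,1]^2$ into squares of side $N^{-1/2}$.

### Previous results

Bourgain and Demeter [3] proved, for $p\ge2$,
$$\max(N^{\frac12-\frac1p},N^{1-\frac4p})\lesssim D(N,p)\lesssim_\varepsilon N^\varepsilon\max(N^{\frac12-\frac1p},N^{1-\frac4p}).\tag{1.2}$$
Guo, Oh, Zhang and Zorin-Kranich [7] later found the decoupling exponents for all tuples of quadratic forms, again up to $N^\varepsilon$.

Much more is known for the parabola. Guth, Maldague and Wang [9] reduced the loss to $(\log N)^C$. Deng, Fan, Guo, Guo and Luo [5], and independently Li and Yung [11], obtained the sharp discrete restriction estimate. Du [6] proved $\ell^2$ decoupling with no loss for $p<6$ and with loss $\log N$ for $p=6$.

By Fubini's theorem, the results of [6, 9] pass to the product surface $(t,s,t^2,s^2)$. They do not cover the complex parabola $(t,s,t^2-s^2,2ts)$ or general nonquadratic surfaces. Nor do they cover $(t,s,t^2,ts)$, for which $\ell^2$ decoupling is false [3]. To my knowledge, (1.2) has remained the best bound under (1.1).

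### The new result

**Theorem 1.** There is an absolute constant $C$ such that, for every $C^3$ surface satisfying (1.1) and every $N\ge2$,
$$D(N,p)\lesssim_{\Psi,p}\begin{cases}N^{\frac12-\frac1p},&2\le p<6,\\ N^{\frac13}(\log N)^C,&p=6,\\ N^{1-\frac4p},&6<p\le\infty.\end{cases}$$

By (1.2), this is sharp up to a constant for every surface and every $p\ne6$.

At $p=6$ the logarithm cannot be removed in general. Take $\Psi=(t,s,t^2,s^2)$, and let $g$ approximate unit masses on the lattice $N^{-1/2}\mathbb Z^2$. The bound $\int_{\mathbb T^2}|\sum_{n\le M}e^{2\pi i(nx+n^2y)}|^6\gtrsim M^3\log M$ (see [1]) gives $D(N,6)\gtrsim N^{1/3}(\log N)^{1/3}$. We do not determine the best value of $C$.

### Method

We use the broad–narrow decomposition of Bourgain and Guth [4], and the high–low method and pruning of [9]. Our selection of regions where an averaged square function is large is in the spirit of Guth and Maldague [8]. Two difficulties have no counterpart for the parabola.

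First, the surface may contain lines, and a line is extremal for every $p\le6$. The narrow term therefore has no gain. In §3 we remove one line's worth of caps, chosen separately at each point of space, and show that the remainder does have a gain.

Second, the tangent planes overlap heavily along the null directions of a quadratic form, so the usual high-frequency estimate loses a power. In §4 we use an exact inequality between Gaussians, with an error whose Fourier transform vanishes on those directions.

## 2. Setting and standard facts

Fix $C_0\ge1$ and $4\le p<\infty$, and put
$$\gamma=\max(p-2,\,2p-8).$$
Multiplicative constants may depend on $C_0$ and $p$. Exponents written $C$ or $c$ are positive and depend only on $p$. We write $x=(x',x'')$ for points and $(\xi,\eta)$ for frequencies in $\mathbb R^2\times\mathbb R^2$. The *spectrum* of a function is the support of its Fourier transform.

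For $\psi:\mathbb R^2\to\mathbb R^2$ let
$$J_\xi(h)=\det D^2\psi(\xi)[h,\cdot]=h_1^2\det(\psi_{11},\psi_{12})+h_1h_2\det(\psi_{11},\psi_{22})+h_2^2\det(\psi_{12},\psi_{22}).\tag{2.1}$$
The graph of $\psi$ satisfies (1.1) at $\xi$ exactly when $J_\xi\not\equiv0$.

Let $\mathcal S(\rho)$ consist of the $C^3$ maps with $\psi(0)=0$, $D\psi(0)=0$, and, at every point,
$$|D^2\psi|\le C_0,\qquad \max_{|h|=1}|J_\xi(h)|\ge C_0^{-1},\qquad |D^3\psi|\le\rho .$$
Always $\rho\le\rho_0$, where both numbers are dyadic and $\rho_0=\rho_0(C_0,p)$ is small. Diagonalizing $J_\xi$ gives orthonormal coordinates and $\kappa\in[0,1]$ such that
$$|J_\xi(h)|\gtrsim|h_1^2-\kappa h_2^2|.\tag{2.2}$$
Here $\kappa=0$ if $J_\xi$ is semidefinite.

Let $M\ge1$ be dyadic. An *$M$-system* over $\psi$ is a family $f_\theta\in L^2(\mathbb R^4)$, indexed by an $M^{-1}$-separated set $\Theta\subset[0,1)^2$, such that $\|f_\theta\|_\infty\le1$ and $f_\theta$ has spectrum in
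$$\{|\xi-\theta|\le C_0M^{-1},\ |\eta-\psi(\xi)|\le C_0M^{-2}\}.$$
Write
$$f_S=\sum_{\theta\in S\cap\Theta}f_\theta,\qquad W_S=\sum_{\theta\in S\cap\Theta}\|f_\theta\|_2^2,\qquad f=f_\Theta,\qquad W=W_\Theta.$$

**Theorem 2.** Every $M$-system over $\psi\in\mathcal S(\rho_0)$ satisfies $\|f\|_p^p\lesssim M^\gamma W$ if $p\ne6$, and $\|f\|_6^6\lesssim M^4(\log 2M)^CW$ if $p=6$.

Fix $M_*$. Let $A=A_p$ be the least constant such that $\|f\|_p^p\le AM^\gamma W$ for all these systems with $M\le M_*$. It is finite, because $|f|\lesssim M^2$ and $\|f\|_2^2\lesssim W$. All systems below have $M\le M_*$.

**Rescaling.** Let $\mathcal P_b$ be the partition of $[0,1)^2$ into dyadic squares of side $b$, and let $\xi_\tau$ be the lower left corner of $\tau$. For $\tau\in\mathcal P_b$ with $b\ge1/M$, put
$$L_\tau x=\big(b(x'+D\psi(\xi_\tau)^Tx''),\,b^2x''\big).$$
If $\psi\in\mathcal S(\rho)$, then after a common modulation the functions $f_\theta\circ L_\tau^{-1}$, $\theta\in\tau$, form a $bM$-system over a map in $\mathcal S(b\rho)$. Hence
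$$\|f_S\|_p^p\lesssim A(bM)^\gamma W_S\qquad\text{if }\operatorname{diam}S\lesssim b,\quad 1/M\le b\le1.\tag{2.3}$$

Let $w(x)=(1+|x|)^{-10}$ and $w_r=r^{-4}w(\cdot/r)$. We use three standard facts.

* **Bernstein's inequality.** If $h$ has spectrum in a ball of radius $O(1/r)$, then
$$\sup_y|h(y)|(1+|x-y|/r)^{-10}\lesssim(|h|*w_r)(x).\tag{2.4}$$
* **Local orthogonality.** If the $1/r$-neighbourhoods of the spectra of the $h_k$ have bounded overlap, then $|\sum h_k|^2*w_r\lesssim\sum|h_k|^2*w_r$.
* **Flat decoupling.** If $h_1,\dots,h_n$ have spectra in boundedly overlapping parallel slabs of equal width, then $\|\sum h_k\|_q^q\lesssim n^{q-2}\sum\|h_k\|_q^q$ for $q\ge2$.

Call $\sigma_1,\sigma_2\in\mathcal P_\rho$ *transverse* if $|J_0(\xi_{\sigma_1}-\xi_{\sigma_2})|\ge\rho^{1/2}$. The following is the local form of the bilinear estimate in [3, §4].

**Lemma 3.** Let $\psi\in\mathcal S(\rho)$ and $r\ge1$, and let $\sigma_1,\sigma_2$ be transverse. If $F_i$ has spectrum in $\{\operatorname{dist}(\xi,\sigma_i)\lesssim\rho,\ |\eta-\psi(\xi)|\lesssim1/r\}$, then
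$$r^{-4}\int_{B(x,r)}|F_1F_2|^2\lesssim\rho^{-C}\prod_{i=1}^2(|F_i|^2*w_r)(x).$$
The average on the left may be replaced by an average against a fixed Schwartz function at scale $r$.

*Proof.* For $r\le1/\rho$, use Bernstein's inequality. Otherwise multiply each $F_i$ by a Schwartz cutoff adapted to $B(x,r)$ with spectrum in $B(0,1/r)$.

The map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\psi(\xi_1)+\psi(\xi_2))$ has Jacobian $\pm J_0(\xi_1-\xi_2)+O(\rho)$, of size $\gtrsim\rho^{1/2}$. It has bounded second derivatives, so it is injective on the relevant ball of radius $O(\rho)$. Foliate the spectra by translates of the surface and apply Plancherel's theorem and Cauchy–Schwarz.

The last assertion follows by summing over balls. ∎

## 3. The narrow part

The theorem of Lee [10] and Vargas [12] concerns the extension operator $E$ of the surface $z=ts$ in $\mathbb R^3$. It states that
$$\|Eu_1\,Eu_2\|_q\lesssim\|u_1\|_2\|u_2\|_2\qquad(q>5/3)$$
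when $u_1,u_2$ are supported in unit squares separated by $\sim1$ in both coordinates.

**Lemma 4.** Let $g_k,h_k$, $|k|\lesssim n$, be functions on $\mathbb R^3$ with spectra in
$$\{|t|\lesssim1,\ |s-k/n|\lesssim1/n,\ |z-ts|\lesssim1/n\}.$$
Suppose $t\in I$ on the spectra of the $g_k$ and $t\in I'$ on those of the $h_k$, where $I,I'$ are intervals at distance at least $d>0$. Put $g=\sum g_k$ and $h=\sum h_k$. There is an absolute $c_1>0$ such that
$$\|gh\|_{p/2}^{p/2}\lesssim_d n^{p-2-c_1}\sum_k(\|g_k\|_p^p+\|h_k\|_p^p).$$

*Proof.* First consider the exponent $q=7/2$, and normalize $\sum\|g_k\|_q^q=\sum\|h_k\|_q^q=1$. Group the indices into $O(m)$ consecutive blocks $P$ of length about $n/m$, where $m$ is a small power of $n$. Write $g_P,h_P$ for the block sums.

By flat decoupling and Hölder's inequality, the pairs of blocks that are $O(1)$ blocks apart contribute to $\|gh\|_{q/2}$ at most
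$$C(n/m)^{2-4/q}m^{1-2/q}=Cn^{6/7}m^{-3/7}.$$

The other pairs are separated by $\gtrsim1/m$ in $s$. Subdivision and rescaling of the two coordinates give the Lee–Vargas estimate for them with constant $O_d(m^C)$. Let $B$ be a ball of radius $n$, and let $\phi_B$ be an adapted Schwartz cutoff with spectrum in $B(0,1/n)$. Foliating the spectra gives
$$\|g_Ph_{P'}\|_{L^{q/2}(B)}\lesssim_d m^Cn^{-1}\|g_P\phi_B\|_2\|h_{P'}\phi_B\|_2.$$
Orthogonality and Hölder's inequality give
$$\|g_P\phi_B\|_2^2\lesssim n^{4(1-2/q)}\Big(\sum_k\int|g_k|^q|\phi_B|^2\Big)^{2/q}.$$
After summing over $B$, these pairs contribute $O_d(m^Cn^{5/7})$. A suitable choice of $m$ gives $\|gh\|_{q/2}\lesssim_d n^{2-4/q-c}$.

At $q=\infty$ we have the trivial bound $n^2$. The spectra lie in parallelepipeds. Insert smooth multipliers equal to $1$ on these, keeping the separation $d/3$ in $t$. Their kernels have $L^1$ norm $O_d(1)$, so bilinear interpolation finishes the proof. ∎

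**Lemma 5.** Let $\psi\in\mathcal S(\rho)$ and $M\ge1/\rho$. If $S\subset\Theta$ lies in a strip of width $a\sim\rho^{1/4}$, then
$$\|(|f_S|-CM)_+\|_p^p\lesssim a^cAM^\gamma W_S.$$

*Proof.* Use orthonormal coordinates $\xi=(t,s)$ in which the strip is parallel to the $s$-axis.

**The curved case: $|\psi_{ss}(0)|\ge a^{1/2}$.** For a suitable unit vector $u$, the spectrum of $f_S$ lies in $\{u\cdot\eta=P(s)+O(a)\}$, where $P$ is quadratic and $P''\ge a^{1/2}$. Put $n=a^{-1/4}$, and split $S$ into sets $S_k$ using $s$-intervals of length $1/n$.

The $\ell^p$ decoupling constant for $n$ arcs of the parabola has $p$-th power $O_\varepsilon(n^{\max(p/2-1,\,p-4)+\varepsilon})$ by [2]. Fubini's theorem and (2.3) therefore give
$$\|f_S\|_p^p\lesssim n^{p-5/2}\sum_k\|f_{S_k}\|_p^p\lesssim n^{-1/2}AM^\gamma W_S.$$

**The flat case: $|\psi_{ss}(0)|<a^{1/2}$.** By (2.1), $|\psi_{ts}(0)|\gtrsim1$. Thus some component $\varphi=u\cdot\psi$ has $|\varphi_{ts}|\sim1$ and $|\varphi_{ss}|\lesssim a^{1/2}$ on $B(0,2)$. Let $v(\xi)$ be the small root of
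$$\varphi_{ss}+2v\varphi_{ts}+v^2\varphi_{tt}=0.$$
Then $|v|\lesssim a^{1/2}$ and $|\nabla v|\lesssim\rho$.

*Step 1: a tree of boxes.* Let $K=K(C_0,p)$ be a large integer, chosen in Step 5. We take $\rho_0$ small in terms of $K$. Set
$$b_j=K^{-2j},\qquad n_j=a^{-1/3}K^j,\qquad a_j=b_j/n_j.$$
A *$j$-box* is a set $V\subset\Theta$ with a marked point $\xi_V\in V$, on which $s$ ranges in an interval of length $2b_j$ and $t-v(\xi_V)s$ ranges in an interval of length $4a_j$. The set $S$ is a $0$-box.

Split a $j$-box $V$ into the $O(K^3)$ sets
$$V_i=\{\xi\in V:\ ia_{j+1}\le t-v(\xi_V)s<(i+1)a_{j+1}\}.$$
Put $V_i^+=V_{i-1}\cup V_i\cup V_{i+1}$. Split $V_i^+$ into $K^2$ sets $V_{i,k}$ using $s$-intervals of length $2b_{j+1}$. The nonempty $V_{i,k}$ are the *children* of $V$.

The children are $(j+1)$-boxes. Indeed, changing the marked point changes the range of $t-vs$ by $O(\rho b_jb_{j+1})\le a_{j+1}$. Each point of $V$ lies in at most three children.

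Start from $S$, and stop at the first generation $j_*$ with $a_{j_*+1}\le10C_0/M$. A $j_*$-box has at most $C_Kb_{j_*}M$ points.

*Step 2: removing caps.* Define the Peetre maximal function $h^{*j}(x)=\sup_y|h(y)|(1+b_j|x-y|)^{-10}$, and set
$$\mathcal E_j(V)(x)=\min\big\{(f_{V\setminus E})^{*j}(x):\ E\subset V,\ \#E\le C_Kb_jM\big\}.$$
This vanishes for $j_*$-boxes when $j=j_*$. Also $|f_S|\le C_KM+\mathcal E_0(S)$, so it suffices to estimate $\mathcal E_0(S)$.

Let $V$ be a $j$-box with $j<j_*$. At each point, choose $i$ maximizing $f_{V_i}^{*j}$. This gives
$$\mathcal E_j(V)\le\max_i\mathcal E_j(V_i^+)+\sum_{|i-i'|\ge2}\big(f_{V_i}^{*j}f_{V_{i'}}^{*j}\big)^{1/2}.\tag{3.1}$$

*Step 3: the bilinear terms.* Write $\xi-\xi_V=a_jt'(1,0)+b_js'(v(\xi_V),1)$. Since $\rho b_j^3\le a_j^2$, Taylor's formula gives, on the spectrum of $f_V$,
$$u\cdot\eta=\text{affine}(\xi)+(\varphi_{ts}+v\varphi_{tt})(\xi_V)\,a_jb_j\,t's'+O(a_j^2).$$
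For $|i-i'|\ge2$, the spectra of $f_{V_i}$ and $f_{V_{i'}}$ are separated by $K^{-3}/2$ in $t'$. After an affine change of variables and Fubini's theorem, Lemma 4 applies with $n=n_j$. Its pieces correspond to subsets of $V$ of diameter $O(a_j)$.

Lemma 4 applies equally to arbitrary translates of the two functions. So (2.4), Minkowski's inequality and (2.3) yield
$$\big\|f_{V_i}^{*j}f_{V_{i'}}^{*j}\big\|_{p/2}^{p/2}\lesssim_K n_j^{p-2-c_1}A(a_jM)^\gamma W_V\le n_j^{-c_1}b_j^{p-2}AM^\gamma W_V.\tag{3.2}$$

*Step 4: the linear terms.* We claim that, with $C$ independent of $K$,
$$\|\mathcal E_j(V_i^+)\|_p^p\le CK^{2(p-2)}\sum_k\|\mathcal E_{j+1}(V_{i,k})\|_p^p.\tag{3.3}$$
Let $Q$ be a cube of side $R=1/b_{j+1}$ with centre $x_Q$. Choose sets $E_k$ attaining the minima $m_k=\mathcal E_{j+1}(V_{i,k})(x_Q)$. Put $h_k=f_{V_{i,k}\setminus E_k}$ and $H=\sum_kh_k$. Then
$$|h_k(y)|\le m_k(1+|y-x_Q|/R)^{10},\qquad m_k\lesssim\inf_Q\mathcal E_{j+1}(V_{i,k}).$$
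The union of the $E_k$ has at most $C_Kb_jM$ points, so $\mathcal E_j(V_i^+)\le H^{*j}$.

Take an adapted Schwartz cutoff $\phi_Q$ with spectrum in $B(0,1/R)$ and $|\phi_Q|\ge1$ on $B(x_Q,4R)$. On $Q$,
$$H^{*j}\le(H\phi_Q)^{*j}+CK^{-20}\sum_km_k.$$
By (2.4) and flat decoupling,
$$\|(H\phi_Q)^{*j}\|_p^p\lesssim\|H\phi_Q\|_p^p\lesssim K^{2(p-2)}|Q|\sum_km_k^p.$$
Summing over a tiling by cubes $Q$ proves (3.3).

*Step 5: iteration.* Let $X_j$ be the sum of $\|\mathcal E_j(V)\|_p^p$ over generation $j$, with multiplicity. By (3.1)–(3.3),
$$X_j\le C'K^{2(p-2)}X_{j+1}+O_K\big(3^jn_j^{-c_1}b_j^{p-2}AM^\gamma W_S\big),\qquad X_{j_*}=0,$$
with $C'$ independent of $K$. Since $K^{2(p-2)j}b_j^{p-2}=1$,
$$X_0\lesssim_K a^{c_1/3}\sum_{j\ge0}(3C'K^{-c_1})^j\,AM^\gamma W_S.$$
Choose $K$ with $K^{c_1}\ge6C'$. ∎

For $M\ge1/\rho$ define
$$\operatorname{Br}_\rho f=\max_{\sigma_1,\sigma_2\in\mathcal P_\rho\text{ transverse}}\min(|f_{\sigma_1}|,|f_{\sigma_2}|).$$
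For $M<1/\rho$ put $\operatorname{Br}_\rho f=0$.

**Proposition 6.** If $\psi\in\mathcal S(\rho)$, then
$$|f|\le C\rho^{-2}(M+\operatorname{Br}_\rho f)+\mathcal R,\qquad \|\mathcal R\|_p^p\le C\rho^cAM^\gamma W,$$
where $\mathcal R\geq 0$ and the constants are independent of $\rho$ and $\rho_0$.

*Proof.* If $M<1/\rho$, use $|f|\lesssim M^2$. Otherwise, given $x$, let $\sigma^*\in\mathcal P_\rho$ maximize $|f_\sigma(x)|$. By (2.2), the squares not transverse to $\sigma^*$ lie in two strips of width $O(\rho^{1/4})$, in the fixed directions $(\pm\sqrt\kappa,1)$.

Enlarge these strips to sets $S_\pm$ that are unions of squares of $\mathcal P_\rho$, still lie in strips of width $O(\rho^{1/4})$, and belong to two fixed families of bounded overlap. Then
$$|f(x)|\le|f_{S_+}(x)|+|f_{S_-}(x)|+|f_{S_+\cap S_-}(x)|+\rho^{-2}\operatorname{Br}_\rho f(x).$$
The intersections $S_+\cap S_-$ also have bounded overlap. Take $\mathcal R=3\max_S(|f_S|-CM)_+$, with the maximum over all three families, and sum Lemma 5 over $S$. ∎

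We now fix $\rho_0$ so small that Proposition 6 gives
$$\|f\|_p^p\le C_{\rho_0}\big(M^{p-2}W+\|\operatorname{Br}_{\rho_0}f\|_p^p\big)+\tfrac14AM^\gamma W,\tag{3.4}$$
both for the given $p$ and for the exponent $4$. Here the region $|f|\lesssim\rho_0^{-2}M$ is handled by $\|f\|_2^2\lesssim W$. From now on constants may depend on $\rho_0$.

Local orthogonality gives $|f_\sigma|^2*w_M\lesssim M^2$. Lemma 3 with $r=M$ then gives $\|\operatorname{Br}_{\rho_0}f\|_4^4\lesssim M^2W$. Hence (3.4) implies
$$A_4\lesssim1.\tag{3.5}$$

## 4. High–low estimates

Throughout §§4–5, $\psi\in\mathcal S(\rho_0)$.

**Lemma 7.** Let $|h|=1$, $\zeta\in\mathbb R^2$ and $L\ge1$. Put $\mathcal T=\{\tau\in\mathcal P_b:|D\psi(\xi_\tau)h-\zeta|\le Lb\}$. Then
$$\#\mathcal T\lesssim L/b,\qquad \sum_{\tau\in\mathcal T}J_{\xi_\tau}(h)^2\lesssim L^2.$$

*Proof.* We may assume $Lb\le1$ and $\mathcal T\neq\emptyset$. Let $\Phi(\xi)=D\psi(\xi)h-\zeta$, so that $\det D\Phi(\xi)=J_\xi(h)$. Formula (2.1), in a basis containing $h$, shows that $|D\Phi(0)|\gtrsim1$.

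Rotate the source and the target. Since $\rho_0$ is small, we may then assume $\partial_t\Phi_1\gtrsim1$ on a sufficiently large fixed ball. Thus $\Phi_1$ vanishes on a graph $t=g(s)$, $|s|\le3$, with $\|g\|_{C^2}\lesssim1$. The function $\phi(s)=\Phi_2(g(s),s)$ satisfies $\|\phi\|_{C^2}\lesssim1$ and $\phi'=\det D\Phi/\partial_t\Phi_1$.

Every point $(t,s)$ of a square $\tau\in\mathcal T$ satisfies, with $\delta=CLb$,
$$|t-g(s)|\le\delta,\qquad|\phi(s)|\le\delta,\qquad|J_{\xi_\tau}(h)|\lesssim|\phi'(s)|+\delta.$$
The first inequality gives $\#\mathcal T\lesssim L/b$.

Let $\phi_\delta=\max(-\delta,\min(\phi,\delta))$. Integration by parts gives $\int_{|\phi|\le\delta}\phi'^2=\int\phi'\phi_\delta'\lesssim\delta$. Therefore $b^2\sum_{\mathcal T}J_{\xi_\tau}(h)^2\lesssim\delta^2$. ∎

We regard kernels on $\mathbb R^2$ as measures on $\mathbb R^2\times\{0\}$, so they act in $x'$ only. Let
$$\Gamma_r(y)=r^{-2}e^{-\pi|y|^2/r^2},\qquad \omega_r(y)=r^{-2}\omega(y/r),$$
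where $\omega\ge0$ is a Schwartz function that is at least $1$ on the unit disc and has spectrum in the unit disc. Note that $\Gamma_r\lesssim\Gamma_r*\omega_r$ and $w_r\lesssim w_r*\omega_r$.

**Lemma 8.** Let $S\subset\tau\in\mathcal P_b$ and $1/b\le r\le M$. Let $v$ be a positive measure of mass $O(1)$ with $v\lesssim v*\omega_r$. Then
$$|f_S|^2*v\le C(bM)^2+H,\qquad\|H\|_{p/2}^{p/2}\lesssim(br)^{p-3}A(M/r)^\gamma W_S.$$
The same holds for the exponent $4$, where by (3.5) the bound is $\|H\|_2^2\lesssim(b/r)M^2W_S$.

*Proof.* It suffices to treat $|f_S|^2*\omega_r$. By rescaling, we may take $b=1$ and $f_S=f$.

Let $P_R$ be a planar kernel whose smooth multiplier equals $1$ for $|h|\le1/R$ and vanishes for $|h|\ge2/R$. If $r'$ is dyadic with $r/2<r'\le r$, then $\omega_r=\omega_r*P_{r'}$. Write
$$P_{r'}=P_M+\sum_{r'\le R<M}(P_R-P_{2R}),$$
with $R$ dyadic. Only $O(M^2)$ products $f_\theta\overline{f_{\theta'}}$ contribute to $|f|^2*P_M$, so this term is $O(M^2)$.

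For $\sigma\in\mathcal P_{1/R}$, let $H_\sigma$ be the sum of $f_\sigma\overline{f_{\sigma'}}$ over the $\sigma'\in\mathcal P_{1/R}$ within $C/R$ of $\sigma$. Its spectrum lies in $\{|\eta-D\psi(\xi_\sigma)h|\lesssim R^{-2}\}$. Hence
$$|f|^2*(P_R-P_{2R})=\sum_\sigma H_\sigma*K_\sigma,$$
where $\|K_\sigma\|_1\lesssim1$ and $K_\sigma$ has spectrum in $\{|h|\sim1/R,\ |\eta-D\psi(\xi_\sigma)h|\lesssim R^{-2}\}$.

By Lemma 7 these spectra overlap $O(R)$ times. So the map $(H_\sigma)\mapsto\sum H_\sigma*K_\sigma$ has norm $O(R^{1/2})$ from $\ell^2L^2$ to $L^2$, and norm $O(R^2)$ from $\ell^\infty L^\infty$ to $L^\infty$. Interpolation and (2.3) give
$$\||f|^2*(P_R-P_{2R})\|_{p/2}^{p/2}\lesssim R^{p-3}A(M/R)^\gamma W.$$
Since $\gamma\ge p-2$, these norms sum geometrically. ∎

The next lemma avoids the overlap factor $R$ that appeared in this proof. It applies wherever the averages of a square function at radius $r$ grow faster than $1/r$ as $r$ decreases. For $F\ge0$ write
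$$I_\nu(F)=\int_{\{F\ge\nu\}}F^2 .$$

**Lemma 9.** Let $\ell$ be sufficiently large, $\ell b\le1$, and $1\le bR\le4^\ell$. For $\tau\in\mathcal P_b$, let $G_\tau\ge0$ be bounded, continuous and integrable, with spectrum in
$$\{(h,\eta):|\eta-D\psi(\xi_\tau)h|\lesssim\ell b(|h|+1/R)\}.\tag{4.1}$$
Put $G=\sum G_\tau$. Let $T>0$, and let $X$ be a set on which
$$G*w_{1/b}\ge\ell T,\qquad G*w_R\le\frac T{bR}.$$
Then $X$ is covered by balls $B(x_i,R_i)$, with $x_i\in X$ and $1/b\le R_i\le R$, such that $G*w_{R_i}(x_i)\lesssim T/(bR_i)$ and
$$\sum_iR_i^4\Big(\frac T{bR_i}\Big)^2\le\ell^C\sup_{1/b\le r\le R}\ \sum_\tau I_{\ell^{-C}bT/r}(G_\tau*\Gamma_r).\tag{4.2}$$

*Proof.* We may assume $R>1/b$, since otherwise $X$ is empty.

*Step 1: a stopping scale.* Put
$$\epsilon=1/\ell,\qquad \varrho=\Big(\frac{4+2\epsilon^2}{1+2\epsilon^2}\Big)^{1/2}=2-O(\ell^{-2}),\qquad r_n=\varrho^n/b.$$
Let $n_*$ be the first index with $r_{n_*}\ge R$. Then $n_*\le3\ell$, and $br_n\sim2^n$ for $n\le n_*$. Define
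$$u_n=G*\Gamma_{r_n},\qquad u_n^*(x)=\sup_{|y-x|\le r_n}u_n(y),$$
where the supremum is over a ball in $\mathbb R^4$.

For $r\lesssim R$, (4.1) shows that $G*\omega_r$ has spectrum in a ball of radius $O(1/r)$. By (2.4), $G*\Gamma_r\lesssim G*w_r$. Thus $2^{n_*}u_{n_*}^*\le C_1T$ on $X$, for some constant $C_1\ge1$.

Conversely, Fubini's theorem bounds the average of $G$ over $B(x,r_m)$ by $Cu_m^*(x)$. Hence, for $n<n_*$,
$$G*w_{r_n}(x)\lesssim\sum_{n<m\le n_*}2^{-6(m-n)}u_m^*(x)+2^{-6(n_*-n)}G*w_R(x).\tag{4.3}$$

Set $T_n=C_1T(2-n/n_*)$. For each $x\in X$, some $n<n_*$ satisfies $2^nu_n^*(x)>T_n$. Otherwise (4.3) would give $G*w_{1/b}(x)\lesssim T$, which is false for large $\ell$. Let $X_n$ be the set of $x\in X$ for which $n$ is the largest such index.

For $x\in X_n$, (4.3) gives $G*w_{r_n}(x)\lesssim2^{-n}T$. Moreover, some $y$ with $|y-x|\le r_n$ satisfies
$$u_n(y)-2u_{n+1}(y)\ge2^{-n}(T_n-T_{n+1})\ge\frac{2^{-n}T}{3\ell}.\tag{4.4}$$

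*Step 2: an inequality between Gaussians.* Fix $n$ and put $d=r_n(1+2\epsilon^2)^{-1/2}$. For each $\tau$, take the coordinates and the number $\kappa$ of (2.2) at $\xi_\tau$. Put $d'=d\sqrt{1+\kappa}$. Let $Z_\tau$ be the measure on the $y_2$-axis with density
$$\frac1{d'}\Big(e^{-\pi y_2^2/(2d')^2}-e^{-\pi y_2^2/d'^2}\Big)\ge0.$$
Set $k_\tau=\Gamma_d-2\Gamma_{2d}+Z_\tau$. With $F(z)=e^{-\pi z}-2e^{-4\pi z}$, we have
$$\widehat{k_\tau}(h)=F(d^2|h|^2)-F\big(d^2(1+\kappa)h_2^2\big).$$
The two arguments differ by $d^2(h_1^2-\kappa h_2^2)$, and $F$ is Lipschitz on $[0,\infty)$. So (2.2) gives
$$|\widehat{k_\tau}(h)|\lesssim d^2|J_{\xi_\tau}(h)|.\tag{4.5}$$

Convolve the inequality $\Gamma_d-2\Gamma_{2d}\le k_\tau$ twice with $\Gamma_{\epsilon d}$. The left side becomes $\Gamma_{r_n}-2\Gamma_{r_{n+1}}$. Since $G_\tau\ge0$,
$$u_n-2u_{n+1}\le\sum_\tau H_\tau*k_\tau*\Gamma_{\epsilon d},\qquad H_\tau:=G_\tau*\Gamma_{\epsilon d}\le2\ell^2\,G_\tau*\Gamma_{r_n}.\tag{4.6}$$

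*Step 3: orthogonality.* By (4.1), we may replace $k_\tau*\Gamma_{\epsilon d}$ in (4.6) by the kernel $K_\tau$ with
$$\widehat{K_\tau}(h,\eta)=\widehat{k_\tau}(h)\,e^{-\pi\epsilon^2d^2|h|^2}\,\beta\Big(\frac{\eta-D\psi(\xi_\tau)h}{C\ell b(|h|^2+d^{-2})^{1/2}}\Big).$$
Here $\beta$ is a smooth bump equal to $1$ on the unit disc. In the variables $dh$ and $d(\eta-D\psi(\xi_\tau)h)/(\ell b)$, each fixed Schwartz seminorm of this multiplier is $\ell^{O(1)}$. Thus $\|K_\tau\|_1\le\ell^C$.

Apply (4.5) and Lemma 7 with $L\sim\ell(1+1/(d|h|))$. This gives
$$\sum_\tau|\widehat{K_\tau}(h,\eta)|^2\lesssim\ell^2(1+d|h|)^4e^{-2\pi\epsilon^2d^2|h|^2}.$$
On the supports we have $d|\eta|\lesssim1+d|h|$. Therefore
$$(1+d^2|h|^2+d^2|\eta|^2)^4\sum_\tau|\widehat{K_\tau}(h,\eta)|^2\le\ell^C.\tag{4.7}$$

Let $H'_\tau$ be the restriction of $H_\tau$ to the set where $H_\tau\ge\ell^{-C'}b^22^{-n}T$, and put $H=\sum_\tau H_\tau'*K_\tau$. There are $b^{-2}$ squares. So for large $C'$, the discarded parts contribute at most half of the lower bound in (4.4). Consequently
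$$\sup_{B(x,r_n)}|H|\ge2^{-n}T/(6\ell)\qquad(x\in X_n).$$

Let $\{x_i\}$ be a maximal $r_n$-separated subset of $X_n$. Sobolev's inequality, Plancherel's theorem and (4.7) give
$$r_n^4\sum_i\sup_{B(x_i,r_n)}|H|^2\lesssim\|(1-d^2\Delta)^2H\|_2^2\lesssim\ell^C\sum_\tau\|H_\tau'\|_2^2.$$
Now use the bound for $H_\tau$ in (4.6), and sum over the $O(\ell)$ values of $n$. ∎

## 5. The broad part

Let $p>4$, and let $\sigma_1,\sigma_2\in\mathcal P_{\rho_0}$ be transverse. For dyadic $\lambda\in[1,M]$ put
$$\alpha=\lambda M,\qquad U=\{\min(|f_{\sigma_1}|,|f_{\sigma_2}|)>\alpha\},\qquad\ell=\ell_0+\log_2\min(\lambda,M/\lambda),$$
where $\ell_0$ is a large constant.

**Proposition 10.** With an implicit constant independent of $\ell_0$,
$$\alpha^p|U|\lesssim\ell^C\lambda^{p-6}M^{p-2}W+\ell^{-2}AM^\gamma W.\tag{5.1}$$

*Proof.* Put $\mu=\ell^{E_1}$, and let $\rho_1\sim\ell^{-E_2}$ be dyadic. We choose $E_1$ and then $E_2$, both depending only on $p$, and finally take $\ell_0$ large.

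Call a quantity *acceptable* if it is $O(\ell^C\lambda^{-2}M^2W)$. An acceptable contribution to $\alpha^4|U|$ gives the first term of (5.1). If $\lambda<1/\rho_1$, then $\alpha^4|U|$ is acceptable by (3.5).

So assume $\lambda\ge1/\rho_1$. We use the dyadic scales
$$1/\lambda\le b\le b_0:=\min(\rho_1,M/\lambda^2).$$
There are at most $\ell$ of them. The radius $R_b=\lambda^2b$ satisfies $1/b\le R_b\le M$ and $bR_b\le4^\ell$.

**Step 1: sets where the averages are large.** For $\tau\in\mathcal P_b$ put $\Lambda_\tau=(\lambda b)^{-2}L_\tau$ and $w_\tau=|\det\Lambda_\tau|\,w\circ\Lambda_\tau$. Apply Lemma 8 with exponent $4$ and $r=R_b$. For every $S\subset\tau$,
$$|f_S|^2*w_\tau\le C_2(bM)^2+H_S,\qquad\|H_S\|_2^2\lesssim\lambda^{-2}M^2W_S.\tag{5.2}$$

For $b>1/\lambda$, let $Y_\tau$ be the set where $|f_{\tau'}|^2*w_\tau>2C_2(bM)^2$ for at least one of the four dyadic children $\tau'$ of $\tau$. By (5.2) and Chebyshev's inequality,
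$$\int_{Y_\tau}\Big((bM)^4+(|f_S|^2*w_\tau)^2\Big)\lesssim\lambda^{-2}M^2W_\tau\qquad(S\subset\tau).\tag{5.3}$$
For $b=1/\lambda$, put $Y_\tau=\mathbb R^4$.

**Step 2: pruning.** Fix an even Schwartz function $\Omega\ge0$ on $\mathbb R^4$ with integral $1$ and spectrum in the unit ball. Define functions with values in $[0,1]$ by
$$\chi_\tau=1_{Y_\tau}*\big(|\det\Lambda_\tau|\,\Omega\circ\Lambda_\tau\big),\qquad c_\tau=\prod_{\tilde\tau\supsetneq\tau}(1-\chi_{\tilde\tau}).$$
The product is over the dyadic ancestors of side at most $b_0$. Put
$$f_i^b=\sum_{\tau\in\mathcal P_b,\,\tau\subset\sigma_i}c_\tau f_\tau,\qquad F_i^b=\sum_{\tau\in\mathcal P_b,\,\tau\subset\sigma_i}c_\tau\chi_\tau f_\tau,$$
$$G_\tau=|c_\tau f_\tau|^2,\qquad G^b=\sum_{\tau\in\mathcal P_b}G_\tau.$$
Telescoping gives $f_{\sigma_i}=\sum_bF_i^b$ and $f_i^b=f_{\sigma_i}-\sum_{b'>b}F_i^{b'}$.

For each $x\in U$ there is therefore a largest $b$ with $\max_i|F_i^b(x)|\ge\alpha/(2\ell)$. This partitions $U$ into sets $U_b$, and
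$$|f_1^b|,\ |f_2^b|\ge\alpha/2\quad\text{on }U_b.$$

The function $\chi_\tau$ has spectrum in $\{|h|\le1/R_b,\ |\eta-D\psi(\xi_\tau)h|\le\lambda^{-2}\}$. Multiplication by the cutoff of $\tau$, or of an ancestor, thus changes $\eta-\psi(\xi)$ on the spectrum by $O(\lambda^{-2})$. The total change in $\xi$ is at most $2/R_b\le2b$. Hence $c_\tau f_\tau$ and $c_\tau\chi_\tau f_\tau$ have spectra in
$$\{|\xi-\xi_\tau|\lesssim b,\ |\eta-\psi(\xi)|\lesssim\ell\lambda^{-2}\}.\tag{5.4}$$
In particular, $G_\tau$ satisfies (4.1) with $R=R_b$.

Since $\ell\lambda^{-2}\le1/R_b$, Lemma 3 and local orthogonality give
$$\alpha^4|U_b\cap B(x,r)|\lesssim r^4\big(G^b*w_r(x)\big)^2\qquad(1/b\le r\le R_b).\tag{5.5}$$

**Step 3: averages at radius $R_b$.** We show that, after discarding an acceptable part of $U$,
$$G^b*w_{R_b}\lesssim\ell^4M^2\quad\text{on }U_b.\tag{5.6}$$

Suppose first that $b<b_0$. Let $\tau^+$ be the parent of $\tau\in\mathcal P_b$, and work in the coordinates $\Lambda_{\tau^+}x$. Since $G_\tau\le(1-\chi_{\tau^+})|f_\tau|^2$ and $\Omega\lesssim w^2$,
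$$\int_{B(x,1)}G_\tau\le\int_{Y_{\tau^+}^c}\int_{B(x,1)}\Omega(z-y)|f_\tau(z)|^2\,dz\,dy\lesssim\int_{Y_{\tau^+}^c}w(x-y)\,(|f_\tau|^2*w)(y)\,dy\lesssim(bM)^2.$$
In the same coordinates, (5.4) shows that $G_\tau*\omega_{R_b}$ has spectrum in a ball of radius $O(\ell)$. By Bernstein's inequality it is $O(\ell^4(bM)^2)$ everywhere. Sum over $\tau$ and use $w_{R_b}\lesssim w_{R_b}*\omega_{R_b}$ to obtain (5.6).

If $b=b_0=M/\lambda^2$, then $R_b=M$, and (5.6) follows from local orthogonality.

If $b=b_0=\rho_1$, then Lemma 8 gives $G^b*w_{R_b}\le CM^2+H$ with $\|H\|_2^2\lesssim\rho_1^{-2}\lambda^{-2}M^2W$. The function $G^b*w_{R_b}$ varies by a bounded factor on balls of radius $R_b$. So by (5.5), the part of $U_b$ where it exceeds $\ell M^2$ contributes $O(\|H\|_2^2)$ to $\alpha^4|U|$. This is acceptable, and we discard that part.

Now fix $b$ and split the remaining set $U_b$ into
$$U'=U_b\cap\{G^b*w_{1/b}\ge\mu b^2\alpha^2\},\qquad U''=U_b\setminus U'.$$

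**Step 4: the set $U'$.** Apply Lemma 9 to the $G_\tau$, with $R=R_b$ and $T=\mu b^2\alpha^2/\ell$. We have $T/(bR_b)=\mu M^2/\ell$, so (5.6) verifies the hypotheses if $E_1\ge6$. By (5.5), (4.2) and $G_\tau\le|f_\tau|^2$,
$$\alpha^4|U'|\lesssim\ell^C\sup_{1/b\le r\le R_b}\sum_\tau I_{\nu_r}(|f_\tau|^2*\Gamma_r),\qquad\nu_r=\ell^{-C}\mu b^3\alpha^2/r.$$
The exponents $C$ in this step do not depend on $E_1$ or $E_2$.

Since $\nu_r\ge\ell^{-C}\mu(bM)^2$, the threshold exceeds twice the bounded term in Lemma 8 when $E_1$ is large. Thus
$$\sum_\tau I_{\nu_r}(|f_\tau|^2*\Gamma_r)\lesssim\nu_r^{2-p/2}(br)^{p-3}A(M/r)^\gamma W,$$
and
$$\alpha^p|U'|\lesssim\ell^C\mu^{2-p/2}\sup_r\big(b^{3-p/2}r^{3p/2-5-\gamma}\big)AM^\gamma W.$$
The expression in parentheses equals $(b/r)^{3-p/2}$ if $p\le6$, and $(br)^{3-p/2}$ if $p\ge6$. In both cases it is at most $1$. Since $p>4$, we can fix $E_1$ so that
$$\alpha^p|U'|\lesssim\ell^{-3}AM^\gamma W.\tag{5.7}$$

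**Step 5: the set $U''$.** Let $m\sim\mu\ell^5$ be dyadic and put $\tilde b=mb$. For large $E_2$ and $\ell_0$ we have $\ell\tilde b\le1$ and $\tilde b\le\rho_0$. For $\tilde\tau\in\mathcal P_{\tilde b}$ define
$$\tilde G_{\tilde\tau}=\Big|\sum_{\tau\in\mathcal P_b,\,\tau\subset\tilde\tau}c_\tau\chi_\tau f_\tau\Big|^2,\qquad\tilde G=\sum_{\tilde\tau}\tilde G_{\tilde\tau}.$$
On $U''$, Bernstein's inequality, Cauchy–Schwarz and the definition of $U_b$ give
$$\tilde G*w_{1/\tilde b}\gtrsim\tilde G\ge\tilde b^2\max_i|F_i^b|^2\gtrsim\ell^{-2}\tilde b^2\alpha^2.$$
Local orthogonality gives, also on $U''$,
$$\tilde G*w_{1/b}\lesssim G^b*w_{1/b}\le\mu b^2\alpha^2.$$
So Lemma 9 applies at scale $\tilde b$, with $R=1/b$ and $T=\ell^{-4}\tilde b^2\alpha^2$. Condition (4.1) follows from (5.4) and $\lambda^{-2}\le b^2$.

Each ball of the resulting cover contributes at least $\tilde b^{-4}T^2=\ell^{-8}\alpha^4$ to the left side of (4.2). It has radius at most $1/b$ and centre in $U''$. By (5.5) with $r=1/b$, it therefore meets $U''$ in measure $O(\mu^2)$.

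Use the elementary bound $I_\nu(F*\Gamma_r)\le4I_{\nu/2}(F)$, together with $\tilde G_{\tilde\tau}\le m^4\max_{\tau\subset\tilde\tau}|\chi_\tau f_\tau|^2$. Then (4.2) yields
$$\alpha^4|U''|\le m^C\sum_{\tau\in\mathcal P_b}I_\nu(|\chi_\tau f_\tau|^2),\qquad\nu=m^{-C}b^4\alpha^2,\tag{5.8}$$
with $C$ independent of $E_2$.

If $b=1/\lambda$, then (3.5) and rescaling give $\sum_\tau\|f_\tau\|_4^4\lesssim\lambda^{-2}M^2W$. So (5.8) is acceptable.

If $b>1/\lambda$, rescale $\tau$. The new surface belongs to $\mathcal S(\rho_1)$, because $b\le\rho_1$. Proposition 6 gives, in the original coordinates,
$$|f_\tau|\le C\rho_1^{-2}(bM+B_\tau)+\mathcal R_\tau,\qquad\|\mathcal R_\tau\|_p^p\lesssim\rho_1^cA(bM)^\gamma W_\tau,$$
where $B_\tau$ is the broad function of the rescaled system.

Apply Lemma 3 to that system at radius $(\lambda b)^2\le bM$, with the Schwartz weight $\Omega$. Together with (5.3), this gives
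$$\int\chi_\tau\big((bM)^4+B_\tau^4\big)\lesssim\rho_1^{-C}\max_{S\subset\tau}\int_{Y_\tau}\Big((bM)^4+(|f_S|^2*w_\tau)^2\Big)\lesssim\rho_1^{-C}\lambda^{-2}M^2W_\tau.$$
The contribution of $bM+B_\tau$ to (5.8) is therefore acceptable.

The contribution of the $\mathcal R_\tau$ to $\alpha^p|U''|$ is at most a constant times
$$m^C\alpha^{p-4}\nu^{2-p/2}\sum_\tau\|\mathcal R_\tau\|_p^p\lesssim m^{C'}\rho_1^c\,b^{8-2p+\gamma}AM^\gamma W.$$
Since $\gamma\ge2p-8$, we can fix $E_2$ so that this is $O(\ell^{-3}AM^\gamma W)$.

Summing this bound, (5.7), and the acceptable terms over the at most $\ell$ scales proves (5.1). ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** The case $p=4$ is (3.5). Let $p>4$. We have $\operatorname{Br}_{\rho_0}f\lesssim M^2$, and the region where $\operatorname{Br}_{\rho_0}f\le M$ contributes $O(M^{p-2}W)$ to $\|\operatorname{Br}_{\rho_0}f\|_p^p$.

Sum (5.1) over dyadic $\lambda\in[1,M]$ and over transverse pairs. Since $\sum_\lambda\ell^{-2}\lesssim1/\ell_0$, we can fix $\ell_0$ so that (3.4) becomes
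$$\|f\|_p^p\le CM^{p-2}W\sum_\lambda\big(\ell_0+\log_2\min(\lambda,M/\lambda)\big)^C\lambda^{p-6}+\tfrac12AM^\gamma W.$$
The sum is $O(1)$ for $p<6$, is $O((\log2M)^{C+1})$ for $p=6$, and is $O(M^{p-6})$ for $p>6$.

Take the supremum over all systems with $M\le M_*$ and absorb $A/2$. This gives $A\lesssim1$ for $p\neq6$, and $A\lesssim(\log2M_*)^{C+1}$ for $p=6$, with constants independent of $M_*$. ∎

**Proof of Theorem 1.** The cases $p=2$ and $p=\infty$ are trivial, and we may assume $N$ is large.

Split the surface into $O_{\Psi,p}(1)$ small pieces, each a graph over a tangent plane. Rescale each piece parabolically, and cut off the remainder of its second-order Taylor expansion outside a fixed ball. The piece then lies on the graph of some $\psi\in\mathcal S(\rho_0)$. The constant $C_0$ depends only on $\Psi$, and not on the size of the pieces. The squares $\Delta$ in a piece correspond to an $M^{-1}$-separated set $\Theta$, with $M\sim N^{1/2}$.

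Let $B$ be a ball of radius $N$, and let $\phi_B$ be an adapted Schwartz cutoff with spectrum in $B(0,1/N)$. In the new coordinates, the spectrum of $\phi_BE_\Delta g$ lies in a box of dimensions $\sim M^{-1}\times M^{-1}\times M^{-2}\times M^{-2}$. Choose kernels $K_\theta$, with $\|K_\theta\|_1\lesssim1$, whose multipliers equal $1$ on these boxes and are supported in their doubles.

For a function $F$ on $\mathbb R^4\times\Theta$, put $\mathcal AF=\sum_\theta F_\theta*K_\theta$. If $|F|\le1_E$, then Theorem 2 gives, for $4\le p<\infty$,
$$\|\mathcal AF\|_p\lesssim M^{\gamma/p}|E|^{1/p},\tag{6.1}$$
with an extra factor $(\log2M)^C$ when $p=6$. Also, $\mathcal A$ is bounded on $L^2$.

The exponent $\gamma/p$ is affine in $1/p$ on each side of $p=6$. Apply the Marcinkiewicz interpolation theorem, in its restricted-type form, between two exponents on the same side of $6$. This gives
$$\|\mathcal A\|_{L^p\to L^p}\lesssim\max(M^{1-2/p},M^{2-8/p})\qquad(2<p<\infty,\ p\ne6).$$
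We apply this bound to $F=(\phi_BE_\Delta g)_\Delta$.

For $p=6$, normalize this $F$ by $\|F\|_6=1$. Bernstein's inequality gives $|F|\lesssim1$. The part of $F$ where $|F|\le N^{-2}$ contributes $O(1)$ to $\|\mathcal AF\|_{L^6(B)}$. The rest splits into $O(\log N)$ dyadic levels, and (6.1) applies to each of them.

In all cases, summing over the pieces gives
$$\|E_{[0,1]^2}g\|_{L^p(B)}^p\lesssim D^p\sum_\Delta\|\phi_BE_\Delta g\|_p^p,$$
where $D$ is the bound stated in Theorem 1. Integrating over the centre of $B$ against the weight in the definition of $D(N,p)$ completes the proof. ∎
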